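\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\Pp{\mathcal{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\qed{$\blacksquare$}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On primitive roots in a prescribed short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ range over the primes in $(Q,2Q]$.
We show that a prescribed interval $(u,u+h]$ contains the expected number of
primitive roots modulo almost all $p$ as soon as $h\to\infty$, uniformly for
$u+h\leq\exp(Q^c)$. This answers a question of Munsch, Shparlinski, Sun, and Xiao.
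For very short intervals far from the origin we also prove that the error term is Gaussian.
The proofs use the recently announced zero-free strip for Hecke $L$-functions
of cyclotomic fields.
\end{abstract}

\begin{keyword}
primitive roots \sep short intervals \sep Kummer extensions \sep central limit theorem
\MSC[2020] Primary 11A07 \sep 11N69; Secondary 11L40 \sep 11R45
\end{keyword}

\end{frontmatter}

\section{Introduction and Summary}\label{S:intro}

Let $p$ be an odd prime and let $u\geq 0$ and $h\geq 2$ be integers.
We set $X_p(n)=1$ if $n$ is a primitive root modulo $p$ and $X_p(n)=0$ otherwise, and we write
$$
  N_p(u,h):=\sum_{u<n\leq u+h}X_p(n)\,,
  \qquad
  \rho_p:=\frac{\phi(p-1)}{p-1}\,.
$$
An old problem asks how small $h$ can be while $N_p(u,h)$ stays close to $\rho_p h$.
Burgess (see~\cite{burgess}) showed that $h\geq p^{1/4+\eps}$ suffices for every $u$.

Much shorter intervals can be treated if one averages.
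For fixed $p$ and varying $u$, see Davenport and Erd\H{o}s~\cite{davenport.erdos}
on quadratic residues and Cobeli and Zaharescu~\cite{cobeli.zaharescu} on primitive roots.
Here we prescribe the interval and let $p$ vary over the set $\Pp$ of primes in $(Q,2Q]$.
When $u=0$ the large sieve is available, and there is a long line of work
(see~\cite{burgess.elliott, stephens, kst}; recent results on the least primitive root
appear in~\cite{bellotti, narrow}).

Away from the origin, the earlier results concern the Legendre symbol.
Konyagin and Shparlinski (see~\cite{konyagin.shparlinski}) proved that if $u\leq Q$ and
$h\to\infty$, then $(u,u+h]$ contains a quadratic non-residue for almost all $p\in\Pp$.
This was strengthened to equidistribution in~\cite{mssx}.

\begin{theorem}[Munsch--Shparlinski--Sun--Xiao]\label{T:mssx}
If $2\leq h<u\leq Q$ and $|\alpha_n|\leq 1$, then
$$
  \sum_{p\in\Pp}\Biggl|\sum_{u<n\leq u+h}\alpha_n\left(\frac{n}{p}\right)\Biggr|^2
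  \ll \pi(Q)\,h\log h+h^2Q^{7/8+o(1)}\,.
$$
\end{theorem}

The last section of~\cite{mssx} asks for an analogue of this theorem for primitive roots.
The authors observe that their argument depends on quadratic reciprocity, and that
the methods available for primitive roots apply only to $u=0$, where they require
$\log h\gg(\log\log Q)^2/\log\log\log Q$.
We prove such an analogue, in a much wider range of $u$.
Throughout, $c:=10^{-14}$, and $1$ is counted as a perfect power.

\begin{theorem}\label{T:1}
Suppose that $u+h\leq\exp(Q^c)$ and $|\alpha_n|\leq 1$.
Let $P$ be the number of perfect powers $n\in(u,u+h]$ with $\alpha_n\neq 0$. Then
$$
  \sum_{p\in\Pp}\Biggl|\sum_{u<n\leq u+h}\alpha_n\bigl(X_p(n)-\rho_p\bigr)\Biggr|^2
  \ll \pi(Q)\left(h\log h+h^2Q^{-c/2}+P^2\right),
$$
with an absolute implied constant.
\end{theorem}

Perfect powers are set apart because $\rho_p$ is the wrong prediction for them.
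They are rare: one always has $P\ll h/\log h$, and
$P^2\ll h$ once $h\geq\log^2(u+2)$ (see Lemma~\ref{L:powers}).
In particular, $h$ may grow as slowly as we please.\footnote{Some bound on $u$ is necessary.
If $Q$ is large and $2^h\leq Q^{1/3}$, then Weil's bound gives $h$ consecutive squares
modulo each $p\in\Pp$. By the Chinese remainder theorem there is then some
$u\leq\exp((1+o(1))Q)$ with $N_p(u,h)=0$ for all $p\in\Pp$.}

\begin{corollary}\label{C:1}
Fix $\eps>0$. Suppose that $h\to\infty$ as $Q\to\infty$, and that $u+h\leq\exp(Q^c)$.
Then all but $o(\pi(Q))$ primes $p\in\Pp$ satisfy
$$
  |N_p(u,h)-\rho_p h|\leq\eps\rho_p h\,.
$$
\end{corollary}

If we ask only for one primitive root, the exceptional set decays like a power of $h$.

\begin{corollary}\label{C:2}
Fix $\eps>0$. If $u+h\leq\exp(Q^c)$, then
$$
  \#\{p\in\Pp : N_p(u,h)=0\}\ll_\eps\pi(Q)\left(h^{-1+\eps}+Q^{-c/3}\right).
$$
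\end{corollary}

When the interval is far from the origin we can determine the distribution of the error.
The integers in the interval behave like independent trials with success probability $\rho_p$,
so the factor $h\log h$ in Theorem~\ref{T:1} cannot be replaced by $o(h)$.

\begin{theorem}\label{T:2}
Suppose that $u+h\leq\exp(Q^c)$ and that, as $Q\to\infty$,
$$
  h\to\infty\,,\qquad \frac{\log h}{\log Q}\to 0\,,\qquad \frac{\log h}{\log u}\to 0\,.
$$
Let $\A$ be the set of integers in $(u,u+h]$ that are not perfect powers.
If $p$ is chosen uniformly from $\Pp$, then
$$
  \frac{1}{\sqrt{\rho_p(1-\rho_p)|\A|}}\sum_{n\in\A}\bigl(X_p(n)-\rho_p\bigr)
$$
converges in distribution to the standard normal law.
\end{theorem}

Unless $h$ is very small, the perfect powers can be put back.

\begin{corollary}\label{C:3}
Under the hypotheses of Theorem~\ref{T:2}, suppose also that $(\log u)^2=o(h)$. Then
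$$
  \frac{N_p(u,h)-\rho_p h}{\sqrt{\rho_p(1-\rho_p)h}}
$$
converges in distribution to the standard normal law.
\end{corollary}

In all of these results the interval is chosen before the prime;
we do not improve Burgess' exponent for an individual $p$.
All of them rely on the zero-free strip quoted as Theorem~\ref{T:strip} below,
which at the time of writing is available as a preprint.
Any strip of absolute width would serve equally well, with a different value of $c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Outline of the Proof}\label{S:outline}

For $p\nmid n$, let $i_p(n)$ be the index in $\F_p^\times$ of the subgroup generated by $n$.
As in Hooley's work on Artin's conjecture (see~\cite{hooley}), we detect the condition
$d\mid i_p(n)$ through the splitting of $p$ in a Kummer field.
Our analytic input is Theorem~1.2 of~\cite{openai}
(see~\cite{liu} for other base fields).

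\begin{theorem}[OpenAI]\label{T:strip}
Let $\delta=10^{-6}$, and let $F$ be a cyclotomic field containing the twelfth roots of unity.
No Hecke $L$-function of $F$ attached to a character of finite order has a zero with
$\Re s>1-\delta$.
\end{theorem}

This controls $d$ only up to a small power of $Q$, which is not enough to evaluate
the average of $X_p(n)$ for any single $n$. However, for almost all $p$, a large prime
can divide $i_p(n)$ for only a few of the integers $n$ in a short interval,
and this is all that we need.

We fix the parameters
$$
  \theta:=\delta/4\,,\qquad z:=Q^\theta\,,\qquad r:=2/\theta=8\cdot 10^6\,.
$$
The letters $\ell$ and $q$ denote primes. In this section and the next, $Q$ is large,
$|\alpha_n|\leq 1$, and $\A$ is any set of at most $Q^c$ positive integers,
none of which is a perfect power or exceeds $\exp(Q^c)$.
We also fix a smooth function $w\geq 0$, supported on $[1/2,3]$, with $\int w=1$.
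Implied constants may depend on $w$.

\begin{definition}
For a function $f$ on the primes we put
$$
  \E f:=\frac{1}{Q}\sum_p w(p/Q)\,f(p)\log p\,,
$$
where $p$ runs over the primes dividing no element of $\A$.
For a set $\D$ of squarefree integers in $[1,z]$ we put
$$
  Z_p(n;\D):=\sum_{\substack{d\in\D\\ d\mid p-1}}\mu(d)
  \left(\one[\,d\mid i_p(n)\,]-\frac{1}{d}\right).
$$
When $\D$ consists of all such integers we simply write $Z_p(n)$.
\end{definition}

The primes omitted from $\E$ satisfy $\sum\log p\leq Q^{2c}$.
The set $\A$ will enter our estimates through the following quantities.

\begin{definition}
Let $R(\A)$ be the largest size of a subset of $\A$ that does not contain
$r$ multiplicatively independent integers.
Write $m\sim_\ell n$ if $m$ and $n$ generate the same subgroup of $\Q^\times/\Q^{\times\ell}$,
and let $F_\ell(\A)$ be the number of pairs $(m,n)\in\A^2$ with $m\sim_\ell n$.
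\end{definition}

The first step replaces $X_p(n)-\rho_p$ by $Z_p(n)$.

\begin{proposition}\label{P:reduce}
There is a set of primes $\mathcal{B}$ with $\E\one_{\mathcal{B}}\ll Q^{-\theta/8}$ such that
$$
  \sum_{n\in\A}\alpha_n\bigl(X_p(n)-\rho_p\bigr)
  =\sum_{n\in\A}\alpha_n Z_p(n)+O\bigl(R(\A)+1\bigr)
$$
for every prime $p\in[Q/2,3Q]$ that lies outside $\mathcal{B}$ and divides no element of $\A$.
\end{proposition}

The second step bounds the new sum in mean square.

\begin{proposition}\label{P:square}
Suppose that $0\leq\kappa\leq 1/4$, that $y\geq 1$, and that $\D\subseteq[y,z]$. Then
$$
  \E\,\Biggl|\sum_{n\in\A}\alpha_n Z_p(n;\D)\Biggr|^2
  \ll 1+y^{-\kappa}\sum_{\ell}\frac{F_\ell(\A)}{\ell^{2-\kappa}}\,.
$$
\end{proposition}

Both propositions are proved in \S\ref{S:prop}.
What remains is Diophantine: one must bound $R(\A)$ and $F_\ell(\A)$ for a short interval,
uniformly in its position. We do this in \S\ref{S:theorem}, and deduce Theorem~\ref{T:1}
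by taking $\kappa=0$. For Theorem~\ref{T:2} we take $\kappa=1/4$, which reduces matters to
finitely many $d$, and we then show that the residue symbols that remain are independent.
The corollaries are derived in \S\ref{S:corollaries}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Propositions~\ref{P:reduce} and~\ref{P:square}}\label{S:prop}

We first turn Theorem~\ref{T:strip} into a count of primes. The argument is the standard one
(see~\cite{lagarias.odlyzko}, and~\cite{frei.sofos.widmer} for general conjugacy classes).
Fractional powers of positive numbers are taken to be positive, and $\zeta_D=e^{2\pi i/D}$.

\begin{lemma}\label{L:kummer}
Let $k\geq 0$ and $D\leq Q$, let $d_1,\dots,d_k$ divide $D$, and let $n_1,\dots,n_k\in\A$. Set
$$
  G:=\Bigl\{(a_1,\dots,a_k)\in\prod_{j}d_j^{-1}\Z/\Z
  \;:\; n_1^{a_1}\cdots n_k^{a_k}\in\Q(\zeta_D)\Bigr\}\,.
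$$
Then
$$
  \E\,\one\bigl[\,D\mid p-1,\ d_j\mid i_p(n_j)\text{ for all $j$}\,\bigr]
  =\frac{|G|}{\phi(D)\,d_1\cdots d_k}+O_k\bigl(Q^{-\delta+c}\bigr)\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
Let $L=\Q(\zeta_D,n_1^{1/d_1},\dots,n_k^{1/d_k})$, and let $N$ and $\Delta$ be its degree
and the absolute value of its discriminant. This field is Galois over $\Q$, and
Kummer theory gives $N=\phi(D)d_1\cdots d_k/|G|$.
A prime $p\nmid Dn_1\cdots n_k$ is unramified in $L$, and it splits completely
exactly when it satisfies the conditions in the lemma.

The root discriminant of a compositum is at most the product of the root discriminants of
its factors. Those of $\Q(\zeta_D)$ and $\Q(n^{1/d})$ are at most $D$ and $dn$ respectively.
Hence $\log\Delta\ll_k NQ^c$.

The field $M=L(\zeta_{12D})$ is abelian over $\Q(\zeta_{12D})$, so its zeta function is a
product of the $L$-functions in Theorem~\ref{T:strip}. It is also abelian over $L$, so the
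quotient of the zeta function of $M$ by that of $L$ is entire.
Thus the zeta function of $L$ has no zero with $\Re s>1-\delta$.

Let $\widetilde{w}$ be the Mellin transform of $w$.
Mellin inversion and a shift of the contour to $\Re s=-1/2$ give
$$
  \sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\,w(\mathrm{N}\mathfrak{a}/Q)
  =Q-\sum_{s}\widetilde{w}(s)Q^{s}+O(\log\Delta+N)\,,
$$
where $\mathfrak{a}$ runs over the non-zero ideals of $L$ and $s$ over the non-trivial zeros.
There are $O(\log\Delta+N\log(|t|+2))$ such zeros with $|\Im s-t|\leq 1$
(for this, and for the bound on the line $\Re s=-1/2$, see \S\S5--6 of~\cite{lagarias.odlyzko}).
As $\widetilde{w}$ decays rapidly in vertical strips, the right side is
$Q+O_k(NQ^{1-\delta+c})$.

On the left, the ideals whose norm is not prime contribute $O(NQ^{1/2})$, and the primes that
divide $D$ or an element of $\A$ contribute $O(NQ^{2c})$. Any other prime $p$ contributes
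$Nw(p/Q)\log p$ if it splits completely, and nothing otherwise.
Dividing by $NQ$ completes the proof.~\qed

\vspace{1ex}
The group $G$ is constrained by the following well-known fact.

\begin{lemma}\label{L:radical}
If $(a_1,\dots,a_k)\in G$, then there is a squarefree $s\mid D$ such that
$$
  a_1v_q(n_1)+\dots+a_kv_q(n_k)\equiv\tfrac{1}{2}v_q(s)\pmod{1}
$$
for every prime $q$.
\end{lemma}

\noindent\textbf{Proof.}
Let $x=n_1^{a_1}\cdots n_k^{a_k}$. The field $\Q(x)$ is real and abelian, so every conjugate of
$x$ is real. Since $x^D\in\Q$, every conjugate is $\pm x$. Hence $x$ is a rational multiple of
$\sqrt{s}$ for some squarefree $s\geq 1$. Each prime factor of $s$ ramifies in $\Q(\zeta_D)$,
and so divides $D$.~\qed

\vspace{1ex}
For $n\in\A$, the exponents $v_q(n)$ have greatest common divisor $1$. Therefore
\begin{equation}\label{E:nonpower}
  a\,v_q(n)\equiv 0\pmod{1}\ \text{ for all $q$}
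  \quad\Longrightarrow\quad a\equiv 0\pmod{1}\,.
\end{equation}
The next lemma is the pigeonhole argument of Matthews
(see~\cite{matthews}, and also~\cite{gupta.murty}),
with the dependence on the generators made explicit.

\begin{lemma}\label{L:matthews}
Suppose that $n_1,\dots,n_r\in\A$ are multiplicatively independent.
The primes $p\nmid n_1\cdots n_r$ for which these integers generate a subgroup of $\F_p^\times$
of order at most $3Q/z$ satisfy
$$
  \sum\log p\ll Q^{1-\theta/2+c}\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
Let $B=\lfloor(3Q/z)^{1/r}\rfloor$. Since $(B+1)^r>3Q/z$, two of the products
$n_1^{e_1}\cdots n_r^{e_r}$ with $0\leq e_j\leq B$ agree modulo $p$.
Thus $p$ divides the numerator of $n_1^{e_1}\cdots n_r^{e_r}-1$ for some non-zero integer
vector with $|e_j|\leq B$. There are $O(Q/z)$ such vectors. Each numerator is non-zero and has
absolute value at most $\exp(rBQ^c)$. Hence $\sum\log p\ll(Q/z)^{1+1/r}Q^c$, and
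$(1-\theta)(1+1/r)\leq 1-\theta/2$.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Proposition~\ref{P:reduce}.}
Let $\mathcal{B}_1$ consist of the primes for which some $i_p(n)$, with $n\in\A$, has a
squarefree divisor $d\in(z,z^2]$. We apply Lemma~\ref{L:kummer} with $k=1$ and $D=d_1=d$.
Lemma~\ref{L:radical} and (\ref{E:nonpower}) show that $G\subseteq\{0,1/2\}$, and so
$$
  \E\one_{\mathcal{B}_1}
  \ll Q^c\Biggl(\sum_{d>z}\frac{1}{d\,\phi(d)}+z^2Q^{-\delta+c}\Biggr)
  \ll Q^{c-\theta}\,.
$$
Let $\mathcal{B}_2$ consist of the primes that occur in Lemma~\ref{L:matthews} for at least one
choice of $n_1,\dots,n_r$. Then $\E\one_{\mathcal{B}_2}\ll Q^{(r+1)c-\theta/2}$.
Since $(r+1)c<3\theta/8$, the set $\mathcal{B}=\mathcal{B}_1\cup\mathcal{B}_2$
obeys the stated bound.

Now let $p$ be as in the proposition and let $n\in\A$.
Let $m$ be the product of the primes $\ell\leq z$ that divide $i_p(n)$.
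If $m>z$, then multiplying these primes together one at a time produces a divisor in $(z,z^2]$,
which is impossible. So $m\leq z$, and
$$
  \sum_{\substack{d\leq z\\ d\mid i_p(n)}}\mu(d)=\one[\,m=1\,]\,.
$$
This equals $X_p(n)$ unless $i_p(n)$ has a prime factor $\ell>z$.

Only $O(1)$ primes $\ell>z$ divide $p-1$. For each of them, the $n\in\A$ with $\ell\mid i_p(n)$
lie in a subgroup of $\F_p^\times$ of order less than $3Q/z$. As $p\notin\mathcal{B}_2$, there
are at most $R(\A)$ such $n$. Finally,
$$
  \rho_p=\sum_{\substack{d\leq z\\ d\mid p-1}}\frac{\mu(d)}{d}
  +O\left(\frac{\tau(p-1)}{z}\right),
$$
and $|\A|\,\tau(p-1)/z\ll 1$ by the divisor bound.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Proposition~\ref{P:square}.}
Let $m,n\in\A$. For $d,e\in\D$, let $D$ be the least common multiple of $d$ and $e$, and
let $\nu(d,e)$ count the pairs
$$
  (a,b)\in(d^{-1}\Z/\Z)\times(e^{-1}\Z/\Z)
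  \quad\text{with}\quad
  a\neq 0,\quad b\neq 0,\quad m^an^b\in\Q(\zeta_D)\,.
$$
We multiply out $Z_p(m;\D)Z_p(n;\D)$ and apply Lemma~\ref{L:kummer} to the four terms
belonging to each pair $(d,e)$. The pairs $(a,b)$ with a zero coordinate cancel by
inclusion--exclusion, which leaves
\begin{equation}\label{E:cov}
  \E\,Z_p(m;\D)Z_p(n;\D)
  =\sum_{d,e\in\D}\frac{\mu(d)\mu(e)\,\nu(d,e)}{\phi(D)\,de}+O\bigl(z^2Q^{-\delta+c}\bigr)\,.
\end{equation}

Consider a pair counted by $\nu(d,e)$. Since $d$ and $e$ are squarefree, we may write
$a=a'+a''/2$ and $b=b'+b''/2$, where $a',b'$ have odd order in $\Q/\Z$ and $a'',b''\in\{0,1\}$.
By Lemma~\ref{L:radical} there is a squarefree $s\mid D$ such that, for all $q$,
\begin{eqnarray*}
  a'v_q(m)+b'v_q(n)&\equiv&0\pmod{1}\,,\\
  a''v_q(m)+b''v_q(n)&\equiv&v_q(s)\pmod{2}\,.
\end{eqnarray*}
By (\ref{E:nonpower}), the first congruence shows that $a'$ determines $b'$, and that
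$a'$ and $b'$ have the same order $k$.
If $k=1$, then $a''=b''=1$, and so the squarefree part $s(mn)$ of $mn$ divides $D$.
If $k>1$, then $k$ divides both $d$ and $e$, and multiplying the first congruence by $k/\ell$
shows that $m\sim_\ell n$ for each $\ell\mid k$. Therefore
$$
  \nu(d,e)\leq\one[\,s(mn)\mid D\,]+4\sum_{k\mid(d,e)}^{*}\phi(k)\,,
$$
where the star restricts the sum to $k>1$ such that $m\sim_\ell n$ for all $\ell\mid k$.

We insert the factor $(D/y)^\kappa\geq 1$ in (\ref{E:cov}) and extend the sum to all
squarefree $d$ and $e$. The resulting sums are Euler products.
The three ways in which a prime $q$ can divide $D$ have total weight
$$
  \frac{q^\kappa}{q-1}\left(\frac{2}{q}+\frac{1}{q^2}\right)\leq\frac{5}{q^{2-\kappa}}\,.
$$
Consequently, for squarefree $s$ and $k$,
$$
  \sum_{s\mid D}\frac{D^\kappa}{\phi(D)\,de}\ll\frac{5^{\omega(s)}}{s^{2-\kappa}}\,,
  \qquad
  \sum_{k\mid(d,e)}\frac{D^\kappa}{\phi(D)\,de}\ll\frac{1}{\phi(k)\,k^{2-\kappa}}\,,
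$$
both sums being over $d$ and $e$. It follows that the main term of (\ref{E:cov}) is
$$
  \ll y^{-\kappa}\Biggl(\frac{5^{\omega(s(mn))}}{s(mn)^{2-\kappa}}
  +\sum_{\ell\,:\,m\sim_\ell n}\frac{1}{\ell^{2-\kappa}}\Biggr).
$$

It remains to sum over $m$ and $n$. Multiplication by $s$ permutes the classes of
$\Q^\times/\Q^{\times2}$, so the Cauchy--Schwarz inequality shows that at most $F_2(\A)$
pairs have $s(mn)=s$. The series $\sum_s5^{\omega(s)}s^{-7/4}$ converges, and the error terms
in (\ref{E:cov}) add up to $O(Q^{3c-\delta/2})=O(1)$.~\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the Theorems}\label{S:theorem}

We begin with two bounds that hold wherever the interval is placed.
The case $\ell=2$ of the second one also appears in~\cite{mssx}.

\begin{lemma}\label{L:anywhere}
If $\A\subseteq(u,u+h]$, then
$$
  R(\A)\ll h^{1/2}
  \qquad\text{and}\qquad
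  \sum_\ell\frac{F_\ell(\A)}{\ell^2}\ll h\log h\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
Beukers and Schlickewei (see~\cite{beukers.schlickewei}) proved that $x_1+x_2=1$ has at most
$2^{8t+8}$ solutions in a finitely generated subgroup of $(\mathbb{C}^\times)^2$ of rank $t$.
A subset of $\A$ realizing $R(\A)$ generates a group $\Gamma$ of rank less than $r$.
For $1\leq k<h$, we apply their theorem to the group generated by $\Gamma\times\Gamma$
and $(1/k,-1/k)$. It shows that $m-n=k$ has $O(1)$ solutions in $\Gamma$.
Summing over $k$ gives $\binom{R(\A)}{2}\ll h$.

Next, let $E_\ell$ count the pairs $(m,n)\in\A^2$ with $m/n\in\Q^{\times\ell}$.
Such a pair with $m<n$ has the form $(ta^\ell,tb^\ell)$ with positive integers $t$ and $a<b$,
and $b^\ell-a^\ell<h$. Given $a$ and $b$, there are at most $h/b^\ell+1$ choices of $t$.
If $\ell=2$, then $b<h$, and the inequality $(b-a)(b+a)<h$ leaves $O(h\log h)$ pairs $(a,b)$.
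Hence $F_2(\A)=E_2\ll h\log h$. If $\ell\geq 3$, then $b^2\leq b^\ell-a^\ell<h$, and hence
$E_\ell\ll h$.

For $1\leq j<\ell$, raising to the $j$-th power permutes $\Q^\times/\Q^{\times\ell}$.
By the Cauchy--Schwarz inequality, $F_\ell(\A)\leq(\ell-1)E_\ell$.
Thus $F_\ell(\A)\ll\min(\ell h,h^2)$ for $\ell\geq 3$, and the second bound follows.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Theorem~\ref{T:1}.}
We may assume that $Q$ is large. Removing the perfect powers changes the inner sum by at most $P$,
so we may sum over the set $\A$ of remaining integers.
Choose $w$ to be positive on $[1,2]$.

Suppose first that $h\leq Q^c$. By Proposition~\ref{P:reduce},
Proposition~\ref{P:square} with $\kappa=0$ and $y=1$, and Lemma~\ref{L:anywhere}, we have
$$
  \E\,\Biggl|\sum_{n\in\A}\alpha_n\bigl(X_p(n)-\rho_p\bigr)\Biggr|^2
  \ll h\log h+R(\A)^2+h^2Q^{-\theta/8}\ll h\log h\,.
$$
The primes omitted from $\E$ contribute $O(h^2Q^{2c})$ to the sum in the theorem.
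That sum is therefore $O(\pi(Q)\,h\log h)$.

If $h>Q^c$, we put $h_0=\lfloor Q^c\rfloor$ and split $\A$ into $O(h/h_0)$ sets, each lying in
an interval of length $h_0$. The preceding argument applies to each of them.
Minkowski's inequality then gives the bound
$\pi(Q)(h/h_0)^2\,h_0\log h_0\ll\pi(Q)\,h^2Q^{-c/2}$.~\qed

\vspace{1ex}
Theorem~\ref{T:2} needs some further preparation. The next two lemmas are standard;
in particular, the first bound below is known for all powerful numbers (see~\cite{chan}).

\begin{lemma}\label{L:powers}
The number of perfect powers in $(u,u+h]$ is
$$
  \ll\min\left(\frac{h}{\log h},\;h^{1/2}+\log(u+2)\right).
$$
If $u\geq h^2$, then it is $O(\log u)$.
\end{lemma}

\noindent\textbf{Proof.}
Given a perfect power $n$, let $k$ be its largest divisor composed of primes up to $h^{1/4}$.
Then $k$ is powerful, and there are $O(t^{1/2})$ powerful numbers up to $t$.
For each $k\leq h^{1/4}$, the upper bound sieve allows $O(h/(k\log h))$ values of $n/k$;
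these add up to $O(h/\log h)$. If $k>h^{1/4}$, we build up $k$ through powerful divisors,
multiplying by a prime or the square of a prime at each step. This yields a powerful divisor
of $n$ in $(h^{1/4},h^{3/4}]$, and only $O(h^{7/8})$ integers in the interval have such a divisor.

For the other bounds, note that only exponents $\ell\ll\log(u+h)$ occur, and that the interval
contains at most $h^{1/\ell}+1$ perfect $\ell$-th powers. If $u\geq h^2$ it contains at most one,
since consecutive $\ell$-th powers beyond $u$ differ by more than $u^{1/2}$.~\qed

\begin{lemma}\label{L:rho}
For $k\geq 1$ and $2\leq y\leq Q^{1/2}$ we have
$$
  \sum_{p\leq 3Q}\rho_p^{-k}\ll_k\pi(Q)\,,
  \qquad
  \sum_{p\leq 3Q}\;\sum_{\substack{\ell\mid p-1\\ \ell>y}}\frac{1}{\ell}\ll\frac{\pi(Q)}{y}\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
By the Brun--Titchmarsh inequality, each $d\leq Q^{1/2}$ divides $p-1$ for
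$O(\pi(Q)/\phi(d))$ primes $p\leq 3Q$. This gives the second bound, because the primes
$\ell>Q^{1/2}$ contribute $O(Q^{-1/2})$ for each $p$.
The prime factors of $p-1$ exceeding $\frac13\log Q$ have bounded reciprocal sum. Hence
$$
  \rho_p^{-k}\ll_k\prod_{\substack{\ell\mid p-1\\ \ell\leq\frac13\log Q}}
  \left(1+\frac{k}{\ell}\right)
  \leq\sum_{\substack{d\mid p-1\\ d\leq Q^{1/2}}}\frac{k^{\omega(d)}}{d}\,,
$$
and the first bound follows as well.~\qed

\vspace{1ex}
Far from the origin there are very few multiplicative relations. For small $\ell$ we show this by
Runge's method, following the treatment of $\ell=2$ in~\cite{mssx}.

\begin{lemma}\label{L:runge}
Given $\ell$ and $K$, there is a constant $C$ with the following property.
Suppose that $u>h^C$, that $n_1,\dots,n_k$ are distinct integers in $(u,u+h]$ with $1\leq k\leq K$,
and that $e_1,\dots,e_k\in[1,\ell-1]$ are integers whose sum is divisible by $\ell$.
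Then $n_1^{e_1}\cdots n_k^{e_k}$ is not an $\ell$-th power.
\end{lemma}

\noindent\textbf{Proof.}
Write $n_j=u+t_j$ and $f(T)=\prod_j(T+t_j)^{e_j}$, so that $\deg f=\ell g$ with $g\leq K$.
The binomial series gives
$$
  f(T)^{1/\ell}=T^g\prod_j(1+t_j/T)^{e_j/\ell}=\sum_{i\geq 0}b_iT^{g-i}\,.
$$
Since $\ell^{2i}\binom{e_j/\ell}{i}\in\Z$ and $|\binom{e_j/\ell}{i}|\leq 1$, we have
$\ell^{2i}b_i\in\Z$ and $|b_i|\leq(Kh)^i$. Let $f_0(T)=\sum_{i\leq g}b_iT^{g-i}$.

Suppose that $f(u)=Y^\ell$ with $Y$ a positive integer. If $C$ is large enough, then
$$
  |Y-f_0(u)|\leq\frac{2(Kh)^{g+1}}{u}<\ell^{-2g}\,,
$$
which forces $Y=f_0(u)$. Thus $u$ is a root of $\ell^{2g\ell}(f_0^\ell-f)$.
This integer polynomial is non-zero, because $f$ is not an $\ell$-th power, and its coefficients
are at most $h^{C'}$ in absolute value, with $C'$ depending only on $\ell$ and $K$.
As $u$ divides the lowest non-zero coefficient, we get $u\leq h^{C'}$.
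This is a contradiction once $C\geq C'$.~\qed

\vspace{1ex}
For large $\ell$ we need an estimate whose range does not depend on $\ell$.

\begin{lemma}\label{L:sidon}
If $\A\subseteq(u,u+h]$ and $u>108h^3$, then $F_\ell(\A)\leq(2\ell)^{1/2}h$ for every odd $\ell$.
\end{lemma}

\noindent\textbf{Proof.}
Suppose that $n_1,\dots,n_4\in\A$ and $n_1n_2/(n_3n_4)=(a/b)^\ell$, where $a\geq b\geq 1$
are coprime. If $a>b$, then
$$
  1+\frac{1}{b}\leq\frac{n_1n_2}{n_3n_4}\leq 1+\frac{3h}{u}
  \qquad\text{and}\qquad
  b^3\leq n_3n_4\leq 4u^2\,.
$$
These give $u\leq 108h^3$, contrary to hypothesis. So $n_1n_2=n_3n_4$.
With $n_j=u+t_j$, this says that $u(t_1+t_2-t_3-t_4)=t_3t_4-t_1t_2$.
The right side is smaller than $u$ in absolute value, so both sides vanish and
$\{n_1,n_2\}=\{n_3,n_4\}$.

Thus distinct unordered pairs from $\A$ have distinct products in $\Q^\times/\Q^{\times\ell}$.
An equivalence class for $\sim_\ell$ lies in a subgroup of order $\ell$.
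If it has $t$ elements, then $t(t+1)/2\leq\ell$, and the lemma follows.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Theorem~\ref{T:2}.}
We first prove convergence with respect to $\E$, which has total mass $1+o(1)$.
By Lemma~\ref{L:powers} we have $|\A|\sim h$. Fix $y\geq 2$, let $W$ be the product of the
primes up to $y$, and put
$$
  X'_p(n):=\one[\,(i_p(n),W)=1\,]\,,
  \qquad
  \rho'_p:=\prod_{\ell\mid(W,\,p-1)}\left(1-\frac{1}{\ell}\right).
$$
Define
$$
  S:=|\A|^{-1/2}\sum_{n\in\A}\bigl(X_p(n)-\rho_p\bigr)\,,
  \qquad
  \sigma:=\bigl(\rho_p(1-\rho_p)\bigr)^{1/2}\,,
$$
and define $S'$ and $\sigma'$ in the same way from $X'_p$ and $\rho'_p$.

We claim that $S'/\sigma'$ is asymptotically standard normal. Fix an even integer $k$.
By a \emph{relation} we mean a prime $\ell\leq y$ together with a non-zero vector
$(e_n)\in\F_\ell^{\A}$, having at most $k$ non-zero entries, such that
$\prod_n n^{e_n}\in s\,\Q^{\times\ell}$ for some $s\mid W$.
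If two different relations had the same $\ell$, the same $s$, and the same sum
$\sum_n e_n\in\F_\ell$, then for large $Q$ their difference would contradict
Lemma~\ref{L:runge} with $K=2k$. So there are $O_{k,y}(1)$ relations.
Let $\A'$ be obtained from $\A$ by deleting the $O_{k,y}(1)$ integers that occur in them.

Let $n_1,\dots,n_j\in\A'$ be distinct, with $0\leq j\leq k$.
For these integers and any modulus dividing $W$, the group $G$ of Lemma~\ref{L:kummer} is trivial.
Indeed, by Lemma~\ref{L:radical}, a non-zero primary component of an element of $G$ would be a
relation. For $D\mid W$, let $\one_D$ be the indicator of the condition $(W,p-1)=D$. Then
$$
  \one_D=\sum_{D\mid D'\mid W}\mu(D'/D)\,\one[\,D'\mid p-1\,]\,,
$$
and on the support of $\one_D$ we have $X'_p(n)=\sum_{d\mid D}\mu(d)\one[\,d\mid i_p(n)\,]$.
Lemma~\ref{L:kummer} now gives
\begin{equation}\label{E:indep}
  \E\,\one_D\,X'_p(n_1)\cdots X'_p(n_j)
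  =\lambda_D\left(\frac{\phi(D)}{D}\right)^j+O_{k,y}\bigl(Q^{-\delta+c}\bigr)\,,
\end{equation}
where $\lambda_D=\sum_{D\mid D'\mid W}\mu(D'/D)/\phi(D')$.
The numbers $\lambda_D$ add up to $1$ and vanish for odd $D$.

The functions $X'_p(n)$ take only the values $0$ and $1$. Hence (\ref{E:indep}) shows that,
for even $D$, the first $k$ moments of $\sum_{n\in\A'}X'_p(n)$ on the support of $\one_D$ are
$\lambda_D$ times those of a binomial variable with parameters $|\A'|$ and $\phi(D)/D$.
The error is $O_{k,y}(h^kQ^{-\delta+c})=o(1)$. On this support we have $\rho'_p=\phi(D)/D$.
The moments of a standardized binomial variable tend to those of the normal law, and
restoring the deleted integers changes the standardized sum by $O_{k,y}(h^{-1/2})$.
Thus the first $k$ moments of $S'/\sigma'$ have the Gaussian limits.
Since $k$ was arbitrary, the claim follows.

Next we compare $S$ with $S'$. Among any $r+1$ elements of a subgroup of $\Q_{>0}$ of rank less
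than $r$, linear algebra over $\F_2$ provides a non-empty subset of even size whose product is
a square. Lemma~\ref{L:runge} therefore gives $R(\A)\leq r$ for large $Q$.
It also gives $F_2(\A)=|\A|$, so Lemma~\ref{L:sidon} yields
$$
  \sum_\ell\frac{F_\ell(\A)}{\ell^{7/4}}\ll h\,.
$$
For large $Q$ we have $W\leq z$, and then
$$
  Z_p(n)-\bigl(X'_p(n)-\rho'_p\bigr)=Z_p(n;\D)\,,
$$
where $\D$ consists of the squarefree $d\leq z$ that do not divide $W$.
Every such $d$ exceeds $y$. From Proposition~\ref{P:reduce}, and Proposition~\ref{P:square}
with $\kappa=1/4$, we obtain for each $\eps>0$ that
\begin{equation}\label{E:close}
  \limsup_{Q\to\infty}\;\E\,\one[\,|S-S'|>\eps\,]\ll\eps^{-2}y^{-1/4}\,.
\end{equation}

Since $\rho_p\leq\rho'_p\leq 1/2$, we have
$$
  \frac{1}{\sigma^2}\leq\frac{2}{\rho_p}\,,
  \qquad
  1\geq\frac{\sigma^2}{\sigma'^2}\geq\frac{\rho_p}{\rho'_p}
  \geq 1-\sum_{\substack{\ell\mid p-1\\ \ell>y}}\frac{1}{\ell}\,.
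$$
Together with (\ref{E:close}), Lemma~\ref{L:rho}, and the claim, this shows that
$$
  \frac{S}{\sigma}-\frac{S'}{\sigma'}
  =\frac{S-S'}{\sigma}+\frac{S'}{\sigma'}\left(\frac{\sigma'}{\sigma}-1\right)
$$
tends to $0$ in probability when first $Q\to\infty$ and then $y\to\infty$.
Hence $S/\sigma$ is asymptotically standard normal with respect to $\E$.

This holds for every admissible $w$. We approximate the indicator of $(1,2]$ from above and
below by multiples of such functions. Since $\log p\sim\log Q$ on their supports, and since
$\E$ omits only $O(Q^{2c})$ primes, the same limit holds for the uniform measure on $\Pp$.~\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the Corollaries}\label{S:corollaries}

\noindent\textbf{Proof of Corollary~\ref{C:1}.}
Theorem~\ref{T:1} with $\alpha_n=1$ and Lemma~\ref{L:powers} give
$$
  \sum_{p\in\Pp}\bigl(N_p(u,h)-\rho_ph\bigr)^2=o\bigl(\pi(Q)h^2\bigr)\,.
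$$
So for fixed $\eta>0$, the required inequality fails for only $o(\pi(Q))$ primes with
$\rho_p\geq\eta$. By Lemma~\ref{L:rho}, there are $O(\eta\,\pi(Q))$ primes in $\Pp$ with
$\rho_p<\eta$. Now let $\eta\to 0$.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Corollary~\ref{C:2}.}
We may assume that $h$ is large. By Lemma~\ref{L:powers}, at least $h/2$ integers in the interval
are not perfect powers; let $\alpha_n$ be their indicator, so that $P=0$.
If $\mathcal{M}$ is the set of primes to be counted, then Theorem~\ref{T:1} gives
$$
  \sum_{p\in\mathcal{M}}\rho_p^2\ll\pi(Q)\left(\frac{\log h}{h}+Q^{-c/2}\right).
$$
By H\"older's inequality,
$$
  |\mathcal{M}|\leq\Biggl(\sum_{p\in\mathcal{M}}\rho_p^2\Biggr)^{k/(k+2)}
  \Biggl(\sum_{p\in\Pp}\rho_p^{-k}\Biggr)^{2/(k+2)}.
$$
We apply Lemma~\ref{L:rho} with $k$ large in terms of $\eps$.~\qed

\vspace{1ex}
\noindent\textbf{Proof of Corollary~\ref{C:3}.}
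For large $Q$ we have $u\geq h^2$, so by Lemma~\ref{L:powers} the interval contains
$O(\log u)=o(h^{1/2})$ perfect powers. Thus $N_p(u,h)-\rho_ph$ differs from the sum in
Theorem~\ref{T:2} by $o(h^{1/2})$, uniformly in $p$. Since $|\A|\sim h$, and since $1/\rho_p$
is bounded in probability by Lemma~\ref{L:rho}, the corollary follows from that theorem.~\qed

\end{document}
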